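\documentclass[aps,pra,twocolumn,floatfix,longbibliography]{revtex4-1}

\usepackage{amsmath,amssymb,braket,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Se}{\Delta S_{\rm env}}
\newcommand{\St}{\Delta S_{\rm tot}}
\newcommand{\Sm}{\Delta S_{\rm mar}}
\newcommand{\Su}{\Delta S_{\rm unc}}
\def\id {{\mathds 1}}

\begin{document}

\title{Quantum Supermartingales and the Infimum Law of Entropy Production\\ in Coherent Steady States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an infimum law for entropy production along quantum jump trajectories that holds in every full-rank steady state of a finite-dimensional Lindblad equation with local detailed balance. The known quantum law relies on an unstated hypothesis, which is met when the steady state commutes with the Hamiltonian, and it is false in general. We replace the underlying martingale by a supermartingale whose parameters depend only on the dimension $d$ and on the ratio $\kappa$ of the extreme eigenvalues of the steady state. It shows that the mean infimum is at least $-O(d\ln\kappa d)$, for all rates, driving strengths and observation times. A solvable chain of cascaded systems reaches $-(d-10)\ln\kappa/8$. The dependence on dimension is therefore unavoidable, and the new law is optimal up to a constant factor for $\kappa\geq d\geq 20$, $d$ even.
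\end{abstract}

\maketitle

Along single trajectories of a small system, entropy production can decrease for a while~\cite{seifert}. Martingale theory limits how far it can fall. In classical steady states with variables that are even under time reversal, $e^{-\St}$ is a martingale~\cite{chetrite,neri}. As a result, no stopping rule makes the mean entropy production negative~\cite{neri2}, and its mean infimum is at least $-1$ in units of $k_B$~\cite{neri} (see Ref.~\cite{review} for a review). These statements are useful because they require no knowledge of the rates.

Manzano, Fazio and Rold\'an carried this program over to quantum jump trajectories~\cite{mfr}. They introduced an auxiliary entropy production $\Sm$, argued that $e^{-\Sm}$ is a martingale in any steady state $\pi$, and deduced the law
\begin{equation}\label{eq:old}
\Big\langle \inf_{\tau\in[0,t]}\St(\tau)\Big\rangle\geq -1-\ln\kappa,\qquad \kappa\equiv\frac{\pi_{\max}}{\pi_{\min}},
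\end{equation}
with $\pi_{\max}$ and $\pi_{\min}$ the extreme eigenvalues of $\pi$.

Later work has gone in several directions. Gambling demons extend the theory to driven quantum processes, at the price of a correction that must be computed from the backward dynamics~\cite{gambling}; Ref.~\cite{yangge} gives a general classical version. Classical finite-time extrema have been bounded by moments of entropy production~\cite{survival}. Fixed-time quantum bounds cover imperfect detection~\cite{ferri} and forward--backward asymmetry~\cite{salazar}. It is also known that $e^{-\St}$ is a martingale only if the reversed process retraces the forward distributions~\cite{yangqian}, and that odd variables spoil this property in steady states~\cite{spinney}. To our knowledge, no bound depending only on $\pi$ has been proved when $[H,\pi]\neq0$. We call such steady states \emph{coherent}; they are typical of coherently driven systems.

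In this Letter we obtain such a bound and show that its order is optimal. There are three results: (i) the drift of $e^{-\Sm}$ is proportional to $[H,\pi]$, which identifies the range of validity of Ref.~\cite{mfr} [Eq.~\eqref{eq:defect}]; (ii) every full-rank steady state admits a well-conditioned exponential supermartingale [Eqs.~\eqref{eq:theta} and~\eqref{eq:super}], which yields stopping-time and infimum laws [Eqs.~\eqref{eq:stop}--\eqref{eq:law}]; and (iii) an explicit model violates Eq.~\eqref{eq:old} by an amount linear in the dimension [Eq.~\eqref{eq:lower}]. Complete proofs are in the Supplemental Material.

{\it Jump trajectories and their entropy ---} We set $\hbar=k_B=1$ and consider a system of dimension $d\geq2$, with a constant Hamiltonian $H$ and finitely many jump operators $L_k$. Each jump $k$ changes the entropy of the environment by $s_k$ and has a partner $\bar k$ with
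\begin{equation}\label{eq:ldb}
L_{\bar k}=e^{-s_k/2}L_k^\dagger,\qquad s_{\bar k}=-s_k .
\end{equation}
This is local detailed balance~\cite{horowitz,mhp}, as assumed in Ref.~\cite{mfr}. Write $\Gamma=\sum_kL_k^\dagger L_k$ and $K=-iH-\Gamma/2$. The normalized state $\ket{\psi(t)}$ follows $e^{Kt}$ between jumps, and jump $k$ occurs at rate $\langle L_k^\dagger L_k\rangle_{\psi(t)}$~\cite{wiseman}. We will use the tilted generators
\begin{equation}\label{eq:tilt}
\Li_\theta(\rho)=K\rho+\rho K^\dagger+\sum_k e^{-\theta s_k}L_k\rho L_k^\dagger .
\end{equation}
The Lindbladian is $\Li_0$. We assume that it has a steady state $\pi=\sum_n\pi_n\ket{\pi_n}\!\bra{\pi_n}$ of full rank.

A trajectory starts in $\ket{\pi_{n(0)}}$ with probability $\pi_{n(0)}$. Let $\Se(t)$ be the sum of $s_k$ over the jumps up to time $t$. Let $n(t)$ be the outcome of a measurement in the eigenbasis of $\pi$, if the run is ended at $t$. The total and auxiliary entropy productions are~\cite{mfr}
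\begin{align}
\St(t)&=\Se(t)+\ln[\pi_{n(0)}/\pi_{n(t)}],\label{eq:stot}\\
\Sm(t)&=\Se(t)+\ln[\pi_{n(0)}/\langle\pi\rangle_{\psi(t)}],\label{eq:smar}
\end{align}
and their difference is denoted $\Su=\St-\Sm$. Both are at least $\Se(t)-\ln\kappa$. Our infimum bounds use only this fact, so they hold however outcomes $n(\tau)$ are assigned to intermediate times. Stopping times $\T$ may depend on $n(0)$ and on the past jump record.

{\it The martingale and its hypothesis ---} For every Hermitian $X$, the process $e^{-\theta\Se(t)}\langle X\rangle_{\psi(t)}$ has drift $e^{-\theta\Se(t)}\langle \Li_\theta^\dagger(X)\rangle_{\psi(t)}$. By Eq.~\eqref{eq:ldb}, $\Li_1^\dagger$ is the Lindbladian with $H$ replaced by $-H$. Hence
\begin{equation}\label{eq:defect}
\Li_1^\dagger(\pi)=2i[H,\pi].
\end{equation}
So $e^{-\Sm}$ is a martingale exactly when $\langle[H,\pi]\rangle_{\psi(t)}$ vanishes along almost every trajectory. The proof in Ref.~\cite{mfr} takes the time reverse of $\pi$ to be stationary under the backward dynamics, and this is equivalent to $[H,\pi]=0$.

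If $[H,\pi]=0$, Eq.~\eqref{eq:old} stands and one can say more. Averaging over the final measurement turns $e^{-\St(\T)}$ into $e^{-\Sm(\T)}$. For bounded $\T$ this gives
\begin{equation}\label{eq:comm}
\langle e^{-\St(\T)}\rangle=1,\qquad\langle\St(\T)\rangle\geq0 .
\end{equation}
The same average shows that $\langle\Su(\T)\rangle\geq0$ in every steady state, a sign left undetermined in Ref.~\cite{mfr}.

If $[H,\pi]\neq0$, a martingale is recovered by putting a steady state $\tilde\pi$ of $\Li_1^\dagger$ in place of $\pi$ in $\langle\pi\rangle_{\psi(t)}$. This is the stationary form of the construction in Ref.~\cite{gambling}. It lowers the right side of Eq.~\eqref{eq:old} by $\ln c_\star$, where $c_\star$ is the least number with $\pi\leq c_\star\tilde\pi$. However, $c_\star$ is unbounded even for a qubit with bounded $\kappa$. This route therefore gives no law in terms of $\pi$ alone.

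{\it A supermartingale for every steady state ---} Define
\begin{equation}\label{eq:theta}
\Lambda=\ln(3000\,\kappa d^7),\qquad\theta=\frac{1}{2d\Lambda}.
\end{equation}
Our main result is that there always exists a Hermitian operator $Y$ with
\begin{equation}\label{eq:super}
\id\leq Y\leq 2\,\id,\qquad\Li_\theta^\dagger(Y)\leq0 .
\end{equation}
Equivalently, $e^{-\theta\Se(t)}\langle Y\rangle_{\psi(t)}$ is a positive supermartingale for every initial state, and it stays within a factor of two of $e^{-\theta\Se(t)}$. The operator $Y$ depends on the model. The exponent and the factor two do not depend on $H$, on the rates, on the $s_k$, or on any relaxation time.

The proof studies the operator $\mu$ that records how long a stopping strategy keeps the system in each state. Its eigenvalues can span arbitrarily many scales. Within one scale, local detailed balance limits the entropy that can be gained. A large gain would require a jump from a long-lived to a short-lived subspace whose reverse jump is very fast. We exclude this with a reciprocity inequality. If $\rho\geq0$ has support projector $P$ and smallest nonzero eigenvalue $A$, then
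\begin{equation}\label{eq:recip}
\sum_k\|[L_k,P]\|_2^2\leq 26\,\kappa d^5\,\frac{\|\Li_0(\rho)\|_1}{A},
\end{equation}
with $\|\cdot\|_2$ and $\|\cdot\|_1$ the Hilbert--Schmidt and trace norms. In words, the support of a nearly stationary state is rarely entered, as well as rarely left. Each of the at most $d$ scales then contributes a gain of order $\Lambda$ at most.

{\it Stopping times and infima ---} Optional stopping applied to Eq.~\eqref{eq:super} gives, for every almost surely finite $\T$,
\begin{equation}\label{eq:stop}
\langle e^{-\theta\Se(\T)}\rangle\leq2,\qquad\langle\St(\T)\rangle\geq-2d\Lambda .
\end{equation}
The maximal inequality gives, for $\xi\geq0$,
\begin{equation}\label{eq:tail}
\mathsf{Pr}\Big(\inf_{\tau\geq0}\St(\tau)\leq-\xi-\ln\kappa\Big)\leq2e^{-\theta\xi}.
\end{equation}
Integrating this tail yields the infimum law
\begin{equation}\label{eq:law}
\Big\langle\inf_{\tau\geq0}\St(\tau)\Big\rangle\geq-4d\,\ln(3000\,\kappa d^7).
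\end{equation}
Equations~\eqref{eq:tail} and~\eqref{eq:law} also hold for $\Sm$ and $\Se$. With one bath at inverse temperature $\beta$, the largest net heat ever absorbed is thus at most $4d\Lambda/\beta$ on average, however the system is driven by $H$.

{\it The bound at work ---} The factor $d$ reflects a real effect. Take $d=2n+2$ levels $\ket z$, $\ket{x_0},\dots,\ket{x_n}$ and $\ket{y_1},\dots,\ket{y_n}$. For $j=1,\dots,n$ introduce the jumps
\begin{align}
L^{\rm c}_j&=\ket z\big(a_j\bra{x_{j-1}}+b_j\bra{y_j}\big),& s&=\ln\kappa,\nonumber\\
L^{\rm l}_j&=b_j\ket{x_j}\!\bra{y_j},& s&=-\ln\kappa,\label{eq:model}\\
L^{\rm h}_j&=\sqrt\epsilon\,b_j\ket z\!\bra{y_j},& s&=-s_{\rm h},\nonumber
\end{align}
together with their partners. Here $\kappa>1$, $\epsilon>0$ and $e^{s_{\rm h}}=1+(1-\kappa^{-1})/\epsilon$. The Hamiltonian is
\begin{equation}\label{eq:ham}
H=\frac i2\sum_{j=1}^na_jb_j\big(\ket{x_{j-1}}\!\bra{y_j}-\ket{y_j}\!\bra{x_{j-1}}\big).
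\end{equation}
It makes the coupling $x_{j-1}\to y_j$ one-way, as in cascaded quantum systems~\cite{cascade,metelmann}. The steady state is exactly diagonal, with relative weight $1$ on $z$ and on each $y_j$, and $1/\kappa$ on each $x_j$.

Choose $a_1=1$, $b_j^2=a_j^2/\epsilon$ and $a_{j+1}^2=\kappa b_j^2/\epsilon$. As $\epsilon\to0$, a trajectory in $x_{j-1}$ passes to $y_j$ without a jump, and then jumps to $x_j$, with probability tending to one. Each stage leaves the system entropy unchanged and removes $\ln\kappa$ from the environment. Averaging over the steady state, we find for small $\epsilon$ a bounded stopping time with
\begin{equation}\label{eq:lower}
\langle\St(\T)\rangle\leq-\frac{d-10}{8}\ln\kappa .
\end{equation}
The same upper bound holds for the mean infima of $\St$ and $\Sm$ over a long enough interval.

The model violates Eq.~\eqref{eq:old} whenever $(d-18)\ln\kappa>8$. At any fixed $\kappa>1$ the violation grows without limit in $d$, so no law involving $\kappa$ alone can exist. For even $d\geq20$ and $\kappa\geq d$, Eqs.~\eqref{eq:law} and~\eqref{eq:lower} place the worst-case mean infimum between $-43\,d\ln\kappa$ and $-d\ln\kappa/16$.

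The exponent is nearly optimal too. Starting from $x_0$, the first inequality of Eq.~\eqref{eq:stop} fails for any $\theta>2\ln2/[(d-2)\ln\kappa]$. As $\kappa\to\infty$, this exceeds the value in Eq.~\eqref{eq:theta} only by the factor $4d\ln2/(d-2)$.

{\it Discussion ---} Steady-state coherence changes the extreme statistics of entropy production qualitatively. When $[H,\pi]=0$, stopping gains nothing on average, and Eq.~\eqref{eq:old} is the better infimum law. When $[H,\pi]\neq0$, an observer who only chooses when to stop can gain entropy of order $d\ln\kappa$ from an autonomous stationary device, and never more than order $d\ln(\kappa d)$. The gain is limited by the number of levels, whatever the rates. We have not optimized the numerical constants. At fixed $\kappa$ our two bounds differ by a factor of order $\ln d$, and we do not know which is closer to the truth.

\clearpage
\onecolumngrid

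\begin{center}
\textbf{\large Supplemental Material}
\end{center}

\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}

Section~\ref{s1} derives the drift formula and its direct consequences. Section~\ref{s2} proves the reciprocity inequality~\eqref{eq:recip}, and Sec.~\ref{s3} uses it to prove Eq.~\eqref{eq:super}. Section~\ref{s4} deduces the stopping-time and infimum laws. Section~\ref{s5} solves the cascade.

\section{Drift formula and martingality}\label{s1}

Between jumps, $\frac{d}{dt}\langle X\rangle_\psi=\langle K^\dagger X+XK\rangle_\psi+\langle\Gamma\rangle_\psi\langle X\rangle_\psi$. At rate $\langle L_k^\dagger L_k\rangle_\psi$, the value $\langle X\rangle_\psi$ is replaced by $\langle L_k^\dagger XL_k\rangle_\psi/\langle L_k^\dagger L_k\rangle_\psi$, and $e^{-\theta\Se}$ is multiplied by $e^{-\theta s_k}$. Adding these contributions shows that
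\begin{equation}\label{eq:dynkin}
e^{-\theta\Se(t)}\langle X\rangle_{\psi(t)}-\int_0^t e^{-\theta\Se(\tau)}\langle\Li_\theta^\dagger(X)\rangle_{\psi(\tau)}\,d\tau
\end{equation}
is a martingale for every real $\theta$. All terms are integrable, because the number of jumps is dominated by a Poisson process of rate $\|\Gamma\|$.

Relabeling $k\to\bar k$ and using Eq.~\eqref{eq:ldb} gives
\begin{equation}\label{eq:swap}
\sum_ke^{-s_k}L_k^\dagger XL_k=\sum_kL_kXL_k^\dagger,\qquad\Gamma=\sum_ke^{-s_k}L_kL_k^\dagger .
\end{equation}
The first identity yields $\Li_1^\dagger(X)=\Li_0(X)+2i[H,X]$, which proves Eq.~\eqref{eq:defect}.

Given the record up to $\T$, the outcome $n(\T)$ has probability $|\langle\pi_{n}|\psi(\T)\rangle|^2$. So $e^{-\Su(\T)}=\pi_{n(\T)}/\langle\pi\rangle_{\psi(\T)}$ has conditional mean one. Jensen's inequality gives $\langle\Su(\T)\rangle\geq0$, and optional stopping gives Eq.~\eqref{eq:comm} when $[H,\pi]=0$. $\square$

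In general, $e^{-\Se}\langle\tilde\pi\rangle_\psi/\pi_{n(0)}$ is a martingale with mean $\tr\,\tilde\pi=1$, and it dominates $e^{-\Sm}/c_\star$. This gives the correction $\ln c_\star$ to Eq.~\eqref{eq:old}.

To see that $c_\star$ is unbounded, take a qubit with $L=\sigma^-+\id$, its partner $e^{-s/2}L^\dagger$, and $H=i(\sigma^--\sigma^+)/2$. The dissipator of $L$ equals that of $\sigma^-$ plus $-i[H,\cdot\,]$. As $s\to\infty$, $\Li_0$ tends to resonance fluorescence with Hamiltonian $2H$, whose unique steady state has full rank. Meanwhile $\Li_1^\dagger$ tends to pure decay, whose unique steady state is pure. Thus $\kappa$ stays bounded and $c_\star\to\infty$.

The qubit simulated in Ref.~\cite{mfr} is itself coherent. Its stationary Bloch vector has a component $r_y\neq0$, so the drift is nonzero after each jump along $x$. There $\tilde\pi$ differs from $\pi$ only in the sign of $r_y$, and $|r_y|\leq|\gamma_--\gamma_+|/\omega=10^{-2}$. The effect is therefore small in that example.

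\section{Proof of the reciprocity inequality}\label{s2}

For an exactly stationary $\rho$, Eq.~\eqref{eq:recip} reduces to a known consequence of the structure of semigroups with a faithful steady state~\cite{frigerio}. The quantitative proof has two steps. The first uses the operator equation behind the variational form of quasi-entropies~\cite{petz}. The second is a version of Bernstein's inequality for rational functions~\cite{borwein}, which we prove directly.

\medskip
{\bf Step 1: a family of small commutators.} Write $\rho=\sum_i\rho_i\ket i\!\bra i$. For $c>0$ define
\begin{equation}
Z_c=\sum_{i,n}\frac{\rho_i}{\rho_i+c\pi_n}\ket i\!\braket{i|\pi_n}\!\bra{\pi_n},\qquad W_c=\id-Z_c .
\end{equation}
We drop the subscript $c$ in this step. These operators satisfy $\rho W=cZ\pi$ and $\|W\|^2\leq\|W\|_2^2\leq d$.

For every operator $X$, Lindblad's identity~\cite{lindblad} reads
\begin{equation}
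\Li_0^\dagger(X^\dagger X)=\Li_0^\dagger(X^\dagger)X+X^\dagger\Li_0^\dagger(X)+\sum_k[L_k,X]^\dagger[L_k,X].
\end{equation}
Apply it with $X=W^\dagger$ and trace against $\rho$. Apply it with $X=Z$ and trace against $c\pi$. Then add the two results. Since $\Li_0^\dagger(Z)=-\Li_0^\dagger(W)$, the terms without commutators sum to $2\,\mathrm{Re}\,\tr[\Li_0^\dagger(W^\dagger)(\rho W-cZ\pi)]=0$. Using $\Li_0(\pi)=0$, we obtain
\begin{equation}\label{eq:sylv}
\sum_k\|[L_k,W^\dagger]\sqrt\rho\|_2^2+c\sum_k\|[L_k,Z]\sqrt\pi\|_2^2=\tr[\Li_0(\rho)WW^\dagger]\leq M\equiv d\,\|\Li_0(\rho)\|_1 .
\end{equation}

\medskip
{\bf Step 2: the limit $c\to0$.} Regard $\phi(c)=([L_k,Z_c]\sqrt\pi)_k$ as one vector, with the Hilbert--Schmidt norm. By Eq.~\eqref{eq:sylv}, $\|\phi(c)\|\leq\sqrt{M/c}$. Moreover,
\begin{equation}
\phi(c)=\sum_\nu r_\nu\frac{z_\nu^2}{z_\nu^2+c},\qquad\sum_\nu r_\nu=([L_k,P]\sqrt\pi)_k .
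\end{equation}
Here $\nu$ runs over the at most $d^2$ pairs $(i,n)$ with $\rho_i>0$, the vectors $r_\nu$ are constant, and $z_\nu=\sqrt{\rho_i/\pi_n}$. Hence $\Sigma\equiv\sum_\nu z_\nu^{-1}\leq d^2\sqrt{\pi_{\max}/A}$.

Let $B(y)=\prod_\nu(iz_\nu-y)/(iz_\nu+y)$. It is analytic and bounded in the upper half-plane, with $B(0)=1$ and $B(iz_\nu)=0$. For real $y$ it has modulus one and phase of size $2\sum_\nu\arctan(|y|/z_\nu)$. So $|1-B(y)|\leq\min(2,2\Sigma|y|)$.

The function $[1-B(y)]^2z_\nu^2/[y(z_\nu^2+y^2)]$ is regular at $y=0$ and decays as $|y|^{-3}$. Its only pole in the upper half-plane is $iz_\nu$, with residue $-1/2$. Writing $\varpi=3.14\ldots$ for the circle constant, we get
\begin{equation}
\varpi\Big\|\sum_\nu r_\nu\Big\|=\Big\|\int_{-\infty}^\infty[1-B(y)]^2\phi(y^2)\frac{dy}{y}\Big\|\leq\sqrt M\int_{-\infty}^\infty\frac{\min(4,4\Sigma^2y^2)}{y^2}\,dy=16\,\Sigma\sqrt M .
\end{equation}
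Finally, $\|\sum_\nu r_\nu\|^2\geq\pi_{\min}\sum_k\|[L_k,P]\|_2^2$ and $(16/\varpi)^2<26$. This proves Eq.~\eqref{eq:recip}. $\square$

\section{Proof of the supermartingale theorem}\label{s3}

Take $\Lambda$ and $\theta$ from Eq.~\eqref{eq:theta}, and put $q=1/(1-\theta)$. Then $\Lambda>12.8$, $\theta<1/50$ and $1<q<1.03$.

For $\mu\geq0$, split $\delta=\Li_\theta(\mu)$ into its positive and negative parts, $\delta=\delta_+-\delta_-$. We will prove
\begin{equation}\label{eq:dual}
\tr\,\delta_+\leq2\,\tr\,\delta_- .
\end{equation}
This suffices. Indeed, the minimum of $\tr[Y\Li_\theta(\mu)]$ over $\id\leq Y\leq2\,\id$ equals $\tr\,\delta_+-2\tr\,\delta_-$. The expression is bilinear, and both $Y$ and the density matrices $\mu$ range over compact convex sets. By the minimax theorem, a single $Y$ then satisfies $\tr[\mu\Li_\theta^\dagger(Y)]\leq0$ for all $\mu\geq0$. This is Eq.~\eqref{eq:super}.

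By continuity we may assume that $\mu$ has eigenvalues $0<\mu_1<\dots<\mu_d$. Matrix elements below refer to its eigenbasis.

\medskip
{\bf Step 1: clusters and fluxes.} Call $(i,i+1)$ a \emph{gap} if $q\ln(\mu_{i+1}/\mu_i)>\Lambda$. The gaps cut the indices into at most $d$ \emph{clusters}. Define
\begin{equation}
G_1=0,\qquad G_{i+1}-G_i=\begin{cases}\Lambda-1&\text{at a gap},\\ q\ln(\mu_{i+1}/\mu_i)&\text{otherwise},\end{cases}\qquad u_i=e^{\theta G_i},\qquad F_i=u_i\mu_i .
\end{equation}
Since $0\leq G_i\leq d\Lambda$, we have $1\leq u_i\leq\sqrt e$. Using $1+q\theta=q$, we also have
\begin{align}
F_l/F_i&=(\mu_l/\mu_i)^q=e^{G_l-G_i}&&\text{if $l$ and $i$ are in the same cluster},\label{eq:same}\\
F_l/F_i&\geq e^{G_l-G_i+1-\theta}\geq2e^{G_l-G_i}&&\text{if $l$ is in a higher cluster than $i$}.\label{eq:diff}
\end{align}

An \emph{edge} $\alpha=(k,l\to i)$ has rate $w_\alpha=|(L_k)_{il}|^2$; edges with zero rate are omitted. Its reverse $\bar\alpha=(\bar k,i\to l)$ has rate $w_{\bar\alpha}=e^{-s_k}w_\alpha$. The edge is \emph{internal} if $l$ and $i$ are in the same cluster, and \emph{external} otherwise. An external edge is \emph{downward} if $l>i$. Define the fluxes
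\begin{equation}
f_\alpha=w_\alpha F_l,\qquad g_\alpha=w_\alpha e^{-\theta s_k}\mu_lu_i .
\end{equation}
The Hamiltonian does not contribute to the diagonal of $\delta$. Therefore
\begin{equation}\label{eq:balance}
\tr\,\delta_+-\sqrt e\,\tr\,\delta_-\leq\sum_iu_i\delta_{ii}=-\sum_\alpha(f_\alpha-g_\alpha).
\end{equation}

\medskip
{\bf Step 2: the entropy balance.} For an internal edge, Eq.~\eqref{eq:same} gives $g_\alpha=f_\alpha^{1-\theta}f_{\bar\alpha}^\theta$. Put
\begin{equation}
e_\alpha=(1-\theta)f_\alpha+\theta f_{\bar\alpha}-g_\alpha,\qquad\beta_\alpha=(\sqrt{f_\alpha}-\sqrt{f_{\bar\alpha}})^2 .
\end{equation}
We use the refined Young inequalities~\cite{young}
\begin{equation}\label{eq:young}
\theta\beta_\alpha\leq e_\alpha\leq(1-\theta)\beta_\alpha .
\end{equation}
The first is the weighted arithmetic--geometric mean inequality $(1-2\theta)f_\alpha+2\theta\sqrt{f_\alpha f_{\bar\alpha}}\geq g_\alpha$. The second follows from the first, applied to $\bar\alpha$, and from $e_\alpha+e_{\bar\alpha}\leq\beta_\alpha$. Reversal permutes the internal edges, so
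\begin{equation}
\sum_{\rm int}(f_\alpha-g_\alpha)=\sum_{\rm int}e_\alpha\geq\theta D,\qquad D\equiv\sum_{\rm int}\beta_\alpha .
\end{equation}

For a downward edge put $y_\alpha=w_{\bar\alpha}F_le^{-(G_l-G_i)}$. Then
\begin{equation}
g_\alpha=f_\alpha(y_\alpha/f_\alpha)^\theta,\qquad g_{\bar\alpha}=f_{\bar\alpha}(f_\alpha/y_\alpha)^\theta,\qquad f_{\bar\alpha}\leq y_\alpha/2,
\end{equation}
where the last inequality is Eq.~\eqref{eq:diff}. From $x^\theta\leq1+\theta(x-1)$ we get $g_\alpha\leq f_\alpha+\theta(y_\alpha-f_\alpha)$ and $g_{\bar\alpha}\leq f_{\bar\alpha}+\theta f_\alpha/2$. Hence
\begin{equation}\label{eq:ext}
f_\alpha+f_{\bar\alpha}-g_\alpha-g_{\bar\alpha}\geq\theta(f_\alpha/2-y_\alpha).
\end{equation}
Let $\Phi=\sum_{\rm down}f_\alpha$ and $U=\sum_{\rm down}y_\alpha$. Equation~\eqref{eq:balance} now gives
\begin{equation}\label{eq:energy}
\tr\,\delta_++\theta(D+\Phi/2)\leq\sqrt e\,\tr\,\delta_-+\theta U .
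\end{equation}

It remains to control $U$. For external edges define $\beta_\alpha=f_\alpha+f_{\bar\alpha}+g_\alpha$. For a downward edge, Eq.~\eqref{eq:ext} gives $\beta_\alpha+\beta_{\bar\alpha}\leq3f_\alpha+3f_{\bar\alpha}+\theta y_\alpha\leq3f_\alpha+2y_\alpha$. Thus
\begin{equation}\label{eq:budget}
E\equiv\sum_\alpha\beta_\alpha\leq D+3\Phi+2U .
\end{equation}

\medskip
{\bf Step 3: every cluster carries a nearly stationary state.} Fix a cluster $C$ and let $\rho=\sum_{i\in C}F_i\ket i\!\bra i$. Its eigenvalues are $\rho_i=F_i$ for $i\in C$ and $\rho_i=0$ otherwise. With $N=\tr\,\delta_++\tr\,\delta_-$, we claim that the \emph{untilted} generator satisfies
\begin{equation}\label{eq:near}
\|\Li_0(\rho)\|_1\leq4d\,(N+E).
\end{equation}

For $i\neq j$, let $x\mapsto a_{ij}x-b_{ij}$ be the line through $(\mu_i,\rho_i)$ and $(\mu_j,\rho_j)$. By Eq.~\eqref{eq:same}, on $C$ we have $\rho_i=h(\mu_i)$ with $h(x)=\mathrm{const}\cdot x^q$. For $i=j\in C$ take the tangent to $h$, and for $i=j\notin C$ take the zero line. In all cases
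\begin{equation}\label{eq:ab}
|a_{ij}|\leq2,\qquad|b_{ij}|\leq2\min(\mu_i,\mu_j).
\end{equation}
To check this, consider three possibilities.
\begin{itemize}
\item If $i,j\in C$ and $\mu_j\leq\mu_i$, then $u_j\leq a_{ij}\leq q\sqrt e$ and $b_{ij}=\mu_j(a_{ij}-u_j)$.
\item If $i\in C$ and $j\notin C$, then $a_{ij}=u_i\mu_i/(\mu_i-\mu_j)$ and $b_{ij}=a_{ij}\mu_j$. Here $\mu_i$ and $\mu_j$ differ by a factor greater than $e^{12}$.
\item If neither index is in $C$, both coefficients vanish.
\end{itemize}

Since $K+K^\dagger=-\Gamma$, we have $(K\rho+\rho K^\dagger)_{ij}=a_{ij}(K\mu+\mu K^\dagger)_{ij}+b_{ij}\Gamma_{ij}$. Inserting $\delta=\Li_\theta(\mu)$ and the second identity in Eq.~\eqref{eq:swap} eliminates $H$:
\begin{equation}\label{eq:chi}
[\Li_0(\rho)]_{ij}=a_{ij}\delta_{ij}+\sum_{k,l}(L_k)_{il}\overline{(L_k)_{jl}}\;\chi_{ij},\qquad\chi_{ij}=\rho_l-e^{-\theta s_k}a_{ij}\mu_l+e^{-s_k}b_{ij}.
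\end{equation}

Fix $k$ and $l$, and write $s=s_k$. Let $\hat\beta_i=\beta_\alpha/w_\alpha$ for $\alpha=(k,l\to i)$. Explicitly,
\begin{equation}
\hat\beta_i=\big(\sqrt{F_l}-\sqrt{e^{-s}F_i}\big)^2\quad\text{(internal)},\qquad\hat\beta_i=F_l+e^{-s}F_i+e^{-\theta s}\mu_lu_i\quad\text{(external)}.
\end{equation}
We show that
\begin{equation}\label{eq:chibound}
|\chi_{ij}|\leq4\sqrt{\hat\beta_i\hat\beta_j}.
\end{equation}
Put $z=e^{(1-\theta)s}\mu_l$, so that $e^{-\theta s}\mu_l=e^{-s}z$ and $z^q=e^s\mu_l^q$. There are three cases.

\smallskip
\emph{Both edges external.} Equation~\eqref{eq:ab} and $u_i,u_j\geq1$ give $|\chi_{ij}|\leq2\min(\hat\beta_i,\hat\beta_j)$.

\smallskip
\emph{Both edges internal.} If $l\notin C$, then $\chi_{ij}=0$. If $l\in C$, then
\begin{equation}
\chi_{ij}=e^{-s}\big[h(z)-(a_{ij}z-b_{ij})\big]=e^{-s}(z-\mu_i)(z-\mu_j)\,h[\mu_i,\mu_j,z],
\end{equation}
where $h[\cdot,\cdot,\cdot]$ is the second divided difference. For $1<q<2$, $x^q$ is a positive multiple of $\int_0^\infty x^2\lambda^{q-2}(x+\lambda)^{-1}d\lambda$. Hence $h[\mu_i,\mu_j,z]$ is a positive multiple of
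\begin{equation}
\int_0^\infty\frac{\lambda^q\,d\lambda}{(\mu_i+\lambda)(\mu_j+\lambda)(z+\lambda)} .
\end{equation}
The Cauchy--Schwarz inequality gives $|\chi_{ij}|\leq\sqrt{\chi_{ii}\chi_{jj}}$. Moreover, $a_{ii}=qu_i$ and $b_{ii}=(q-1)F_i$ give $w_\alpha\chi_{ii}=qe_\alpha$. By Eq.~\eqref{eq:young}, $\chi_{ii}\leq\hat\beta_i$, and likewise for $j$.

\smallskip
\emph{The edge to $i$ internal, the edge to $j$ external} (the opposite case is symmetric). Let $\zeta=z/\mu_i$. Then $F_l=e^{-s}F_i\zeta^q$ and $\rho_l=e^{-s}\rho_i\zeta^q$. Using $a_{ij}\mu_i=\rho_i+b_{ij}$,
\begin{equation}
\chi_{ij}=e^{-s}\big[\rho_i(\zeta^q-\zeta)-b_{ij}(\zeta-1)\big],\qquad\sqrt{\hat\beta_i}=\sqrt{e^{-s}F_i}\;|\zeta^{q/2}-1| .
\end{equation}
Since $\zeta^{1-q/2}$ lies between $1$ and $\zeta^{q/2}$, we have $|\zeta^q-\zeta|\leq\zeta^{q/2}|\zeta^{q/2}-1|$. Also $|\zeta-1|\leq|\zeta^q-1|=(\zeta^{q/2}+1)|\zeta^{q/2}-1|$. Equation~\eqref{eq:ab} gives both $|b_{ij}|\leq2F_i$ and $|b_{ij}|\leq2\sqrt{F_iF_j}$. Therefore
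\begin{equation}
|\chi_{ij}|\leq\sqrt{\hat\beta_i}\,\big(3\sqrt{F_l}+2\sqrt{e^{-s}F_j}\big)\leq\sqrt{13\,\hat\beta_i\hat\beta_j}.
\end{equation}

This proves Eq.~\eqref{eq:chibound}. The trace norm of a matrix is at most the sum of the moduli of its entries. Positivity gives $\sum_{ij}|(\delta_\pm)_{ij}|\leq d\,\tr\,\delta_\pm$. From Eq.~\eqref{eq:chi},
\begin{equation}
\|\Li_0(\rho)\|_1\leq2dN+4\sum_{k,l}\Big(\sum_i\sqrt{\beta_{(k,l\to i)}}\Big)^2\leq2dN+4dE,
\end{equation}
which implies Eq.~\eqref{eq:near}.

\medskip
{\bf Step 4: closing the estimate.} Let $P$ project onto the cluster $C$, and let $A=\min_{i\in C}F_i$. A downward edge leaving $C$ crosses the gap just below $C$. By Eq.~\eqref{eq:same}, it therefore has $y_\alpha\leq Ae^{1-\Lambda}w_{\bar\alpha}$. The reverse edges enter $C$ from outside, so their rates sum to at most $\sum_k\|[L_k,P]\|_2^2$. Apply Eqs.~\eqref{eq:recip} and~\eqref{eq:near}, and sum over the at most $d$ clusters:
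\begin{equation}
U\leq d\cdot e^{1-\Lambda}\cdot26\kappa d^5\cdot4d\,(N+E)=\frac{104\,e}{3000}(N+E)\leq\frac{N+E}{10}.
\end{equation}
With Eq.~\eqref{eq:budget} this gives $U\leq(N+D+3\Phi)/8$. Substituting in Eq.~\eqref{eq:energy}, the terms in $D$ and $\Phi$ are absorbed by the left side. What remains is
\begin{equation}
\tr\,\delta_+\leq\sqrt e\,\tr\,\delta_-+\frac\theta8\,(\tr\,\delta_++\tr\,\delta_-).
\end{equation}
As $\theta<1/50$, Eq.~\eqref{eq:dual} follows. $\square$

\section{Proof of the stopping-time and infimum laws}\label{s4}

By Eqs.~\eqref{eq:super} and~\eqref{eq:dynkin}, $V(t)=e^{-\theta\Se(t)}\langle Y\rangle_{\psi(t)}$ is a right-continuous positive supermartingale. It satisfies $V(0)\leq2$ and $V(t)\geq e^{-\theta\Se(t)}$. For such processes~\cite{revuz}, $\langle V(\T)\rangle\leq\langle V(0)\rangle$ and $\mathsf{Pr}(\sup_tV(t)\geq\lambda)\leq\langle V(0)\rangle/\lambda$. Hence
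\begin{equation}
\langle e^{-\theta\Se(\T)}\rangle\leq2,\qquad\mathsf{Pr}\Big(\inf_{\tau\geq0}\Se(\tau)\leq-\xi\Big)\leq2e^{-\theta\xi}.
\end{equation}
Jensen's inequality gives $\langle\Se(\T)\rangle\geq-\theta^{-1}\ln2$. Integrating the tail gives
\begin{equation}
\Big\langle\inf_{\tau\geq0}\Se(\tau)\Big\rangle\geq-\int_0^\infty\min(1,2e^{-\theta\xi})\,d\xi=-\frac{1+\ln2}{\theta}.
\end{equation}
Now use $\St,\Sm\geq\Se-\ln\kappa$ and $\ln\kappa\leq d\Lambda/2$. Since $2\ln2+1/2<2$ and $2(1+\ln2)+1/2<4$, Eqs.~\eqref{eq:stop}--\eqref{eq:law} follow. $\square$

\section{Solution of the cascade}\label{s5}

Put $p=1/\kappa$. We refer to $L^{\rm c}_j$, $L^{\rm l}_j$ and $L^{\rm h}_j$ as the cold, link and hot jumps.

\medskip
{\bf Steady state.} Consider stage $j$ and drop its index. In the basis $(x_{j-1},y_j)$, the Hamiltonian~\eqref{eq:ham} and the cold jump contribute to $K$ the matrix
\begin{equation}
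K^{\rm c}=-\begin{pmatrix}a^2/2&0\\ab&b^2/2\end{pmatrix}.
\end{equation}
Take the unnormalized state with weight $p$ on each $x_j$, and weight $1$ on $z$ and on each $y_j$. On this block it equals $\pi'=\mathrm{diag}(p,1)$. Including the gain from the reverse cold jump,
\begin{equation}
K^{\rm c}\pi'+\pi'K^{{\rm c}\dagger}+p\begin{pmatrix}a^2&ab\\ab&b^2\end{pmatrix}=\begin{pmatrix}0&0\\0&-(1-p)b^2\end{pmatrix}.
\end{equation}
This loss from $y_j$ goes to $z$. The hot pair returns the net flux $\epsilon b^2(e^{s_{\rm h}}-1)=(1-p)b^2$ from $z$ to $y_j$. The link pair carries no net flux, because $b^2=\kappa b^2p$.

The state is therefore stationary, with normalization $(n+1)(1+p)$ and eigenvalue ratio $\kappa$. It is the only steady state, since the jump operators generate the full matrix algebra~\cite{frigerio}. The initial and final measurements are made in the basis of these levels.

\medskip
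{\bf One stage.} The total decay rates of $x_{j-1}$ and $y_j$ are $\gamma_x=a_j^2+\kappa b_{j-1}^2$ (with $b_0=0$) and $\gamma_y=(2+\epsilon)b_j^2$. Starting from $x_{j-1}$, the no-jump amplitude on $y_j$ is
\begin{equation}
c_y(t)=-\frac{2a_jb_j}{\gamma_y-\gamma_x}\big(e^{-\gamma_xt/2}-e^{-\gamma_yt/2}\big).
\end{equation}
The next jump is the link to $x_j$ with probability
\begin{equation}\label{eq:success}
b_j^2\int_0^\infty|c_y|^2dt=\frac{4a_j^2b_j^4}{\gamma_x\gamma_y(\gamma_x+\gamma_y)}\geq\frac{4}{(1+\epsilon)(2+\epsilon)(2+2\epsilon+\epsilon^2)} .
\end{equation}
Here we used $\gamma_x\leq(1+\epsilon)a_j^2$ and $a_j^2=\epsilon b_j^2$. The right side tends to $1$ as $\epsilon\to0$.

Starting from $y_j$, the state does not change until the first jump. That jump is the link or the cold jump with probability $1/(2+\epsilon)$ each, and is the hot jump otherwise.

\medskip
{\bf The stopping rule.} Stop at once if the initial level is $z$ or $x_n$. Otherwise stop at the first jump that is not one of $L^{\rm l}_1,\dots,L^{\rm l}_{n-1}$. This time $\T_0$ is almost surely finite. At $\T_0$ the state is one of the levels, so the final outcome is certain and $\St(\T_0)=\Sm(\T_0)\leq2\ln\kappa$.

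Up to events whose probability vanishes as $\epsilon\to0$, the outcomes are as follows.
\begin{itemize}
\item From $x_j$, the trajectory reaches $x_n$ with $\St=-(n-j)\ln\kappa$.
\item From $y_j$, with probability $1/2$ it reaches $x_n$ with $\St=-(n-j)\ln\kappa$. With probability $1/2$ it stops in $z$ with $\St=\ln\kappa$.
\end{itemize}
Averaging over the steady state,
\begin{equation}
\limsup_{\epsilon\to0}\frac{\langle\St(\T_0)\rangle}{\ln\kappa}\leq-\frac{1}{1+p}\left[p\,\frac n2+\frac{n(n-3)}{4(n+1)}\right]<-\frac{n-4}{4}=-\frac{d-10}{8}.
\end{equation}
The strict inequality holds because $n/2$ and $n(n-3)/[4(n+1)]$ both exceed $(n-4)/4$.

Fix a small $\epsilon$. The entropy production is bounded up to time $\T_0$, so Eq.~\eqref{eq:lower} holds for $\T=\min(\T_0,t)$ with $t$ large. The infimum of $\St$ or $\Sm$ over $[0,t]$ is at most $\St(\T_0)$ when $\T_0\leq t$, and at most zero otherwise. The mean infima therefore obey the same bound.

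Finally, from $x_0$ we have $\Se(\T_0)=-n\ln\kappa$ with probability tending to one. A bound $\langle e^{-\theta\Se(\T_0)}\rangle\leq2$ valid for all $\epsilon$ thus requires $\theta\leq\ln2/(n\ln\kappa)$, as stated in the main text. $\square$

\begin{thebibliography}{99}

\bibitem{seifert} U. Seifert, Phys. Rev. Lett. {\bf 95}, 040602 (2005).

\bibitem{chetrite} R. Chetrite and S. Gupta, J. Stat. Phys. {\bf 143}, 543 (2011).

\bibitem{neri} I. Neri, \'E. Rold\'an, and F. J\"ulicher, {\it Statistics of Infima and Stopping Times of Entropy Production and Applications to Active Molecular Processes}, Phys. Rev. X {\bf 7}, 011019 (2017).

\bibitem{neri2} I. Neri, \'E. Rold\'an, S. Pigolotti, and F. J\"ulicher, {\it Integral Fluctuation Relations for Entropy Production at Stopping Times}, arXiv:1903.08115.

\bibitem{review} \'E. Rold\'an, I. Neri, R. Chetrite, S. Gupta, S. Pigolotti, F. J\"ulicher, and K. Sekimoto, {\it Martingales for Physicists}, arXiv:2210.09983.

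\bibitem{mfr} G. Manzano, R. Fazio, and \'E. Rold\'an, {\it Quantum Martingale Theory and Entropy Production}, Phys. Rev. Lett. {\bf 122}, 220602 (2019), arXiv:1903.02925.

\bibitem{gambling} G. Manzano, D. Subero, O. Maillet, R. Fazio, J. P. Pekola, and \'E. Rold\'an, {\it Thermodynamics of Gambling Demons}, Phys. Rev. Lett. {\bf 126}, 080603 (2021).

\bibitem{yangge} H. Yang and H. Ge, {\it Fluctuation Theorems and Thermodynamic Inequalities for Nonequilibrium Processes Stopped at Stochastic Times}, arXiv:2306.00345.

\bibitem{survival} G. Manzano and \'E. Rold\'an, {\it Survival and extreme statistics of work, heat, and entropy production in steady-state heat engines}, arXiv:2109.03260.

\bibitem{ferri} M. Ferri-Cort\'es, J. A. Almanza-Marrero, R. L\'opez, R. Zambrini, and G. Manzano, Phys. Rev. Research {\bf 7}, 013077 (2025).

\bibitem{salazar} D. S. P. Salazar, {\it Bounds for Apparent Second-Law Violations in Quantum Trajectories}, arXiv:2608.10118.

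\bibitem{yangqian} Y.-J. Yang and H. Qian, Phys. Rev. E {\bf 101}, 022129 (2020).

\bibitem{spinney} For entropy production in steady states that are not invariant under time reversal, see R. E. Spinney and I. J. Ford, Phys. Rev. Lett. {\bf 108}, 170603 (2012).

\bibitem{horowitz} J. M. Horowitz and J. M. R. Parrondo, New J. Phys. {\bf 15}, 085028 (2013).

\bibitem{mhp} G. Manzano, J. M. Horowitz, and J. M. R. Parrondo, Phys. Rev. X {\bf 8}, 031037 (2018).

\bibitem{wiseman} H. M. Wiseman and G. J. Milburn, {\it Quantum Measurement and Control} (Cambridge University Press, Cambridge, 2010).

\bibitem{cascade} C. W. Gardiner, Phys. Rev. Lett. {\bf 70}, 2269 (1993); H. J. Carmichael, Phys. Rev. Lett. {\bf 70}, 2273 (1993).

\bibitem{metelmann} A. Metelmann and A. A. Clerk, Phys. Rev. X {\bf 5}, 021025 (2015).

\bibitem{frigerio} A. Frigerio, {\it Stationary states of quantum dynamical semigroups}, Commun. Math. Phys. {\bf 63}, 269 (1978).

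\bibitem{petz} D. Petz, Rep. Math. Phys. {\bf 23}, 57 (1986); A. Lesniewski and M. B. Ruskai, J. Math. Phys. {\bf 40}, 5702 (1999).

\bibitem{borwein} P. Borwein and T. Erd\'elyi, {\it Sharp extensions of Bernstein's inequality to rational spaces}, Mathematika {\bf 43}, 413 (1996).

\bibitem{lindblad} G. Lindblad, Commun. Math. Phys. {\bf 48}, 119 (1976).

\bibitem{young} F. Kittaneh and Y. Manasrah, J. Math. Anal. Appl. {\bf 361}, 262 (2010); Linear Multilinear Algebra {\bf 59}, 1031 (2011).

\bibitem{revuz} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian Motion}, 3rd ed. (Springer, Berlin, 1999), Chap.~II.

\end{thebibliography}
\end{document}
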